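\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title{Pseudorandom regular graphs and matrices have minimum inducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every graph on $k$ vertices has inducibility at least $k!/(k^k-k)$. We prove that, for large $k$, equality holds for every connected $d$-regular graph with $\log^{12}k\le d\le k/2$ whose codegrees are all within $d/\log^5k$ of $d^2/k$, and for every primitive strongly regular graph. All large extremal graphs are balanced blowups. Regularity cannot be dropped, and the error term cannot be relaxed to $3d/\log k$.

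The same method applies to $0/1$ matrices. It shows that the incidence matrix of every large nontrivial symmetric design has the smallest possible asymptotic maximum density, and it gives explicit $0/1$ matrices with this property of every large order.

\vspace*{3mm}
\noindent
{\bf Keywords:} inducibility; fractalizer; strongly regular graph; maximum density of a matrix
\end{abstract}

\section{Introduction}

Let $H$ be a graph on $k$ vertices. A {\em copy} of $H$ in a graph $G$ is a set of vertices that induces a graph isomorphic to $H$. Let $I(H,n)$ be the largest number of copies of $H$ in an $n$-vertex graph, and call the graphs attaining it {\em extremal}. The ratio $I(H,n)/\binom nk$ is nonincreasing, and its limit $i(H)$ is the {\em inducibility} of $H$.

A {\em blowup} of $H$ is a graph with one part for each vertex of $H$, in which two parts are completely joined if the corresponding vertices are adjacent, and have no edges between them otherwise. The edges inside the parts are arbitrary. A blowup is {\em balanced} if its part sizes differ by at most one. By repeating the balanced construction inside every part, Pippenger and Golumbic \cite{PG} showed that
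\begin{equation}\label{e:pg}
i(H)\ge \frac{k!}{k^k-k}\;.
\end{equation}
Following Yuster \cite{Y26}, we call $H$ a {\em weak fractalizer} if equality holds. Almost all graphs are weak fractalizers \cite{FHL}, but it is difficult to prove that a given graph is one (see Subsection \ref{subsec:related}). Our main result is a sufficient condition that can be checked by counting common neighbors. It covers sparse and dense graphs, and assumes nothing about automorphisms, expansion or algebraic structure. Logarithms are natural, and $a\pm b$ denotes a number within $b$ of $a$.

\begin{theorem}\label{t:main}
Let $k$ be sufficiently large, and let $H$ be a connected $d$-regular graph on $k$ vertices with $\log^{12}k\le d\le k/2$. Suppose that every two vertices of $H$ have $d^2/k\pm d/\log^5k$ common neighbors. Then
$$
i(H)=\frac{k!}{k^k-k}\;.
$$
Moreover, if $n\ge k^3$ or $k$ divides $n$, then every extremal graph on $n$ vertices is a balanced blowup of $H$ whose parts induce extremal graphs. In particular, the iterated balanced blowup is the unique extremal graph when $n$ is a power of $k$.
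\end{theorem}

In a regular graph with no $4$-cycle the codegrees are at most $1$ and $d^2/k\le2$. So we have the following special case.

\begin{corollary}
Every sufficiently large connected regular graph on $k$ vertices with no $4$-cycle and degree at least $\log^{12}k$ is a weak fractalizer.
\end{corollary}

A strongly regular graph is {\em primitive} if both it and its complement are connected. Many of these, including Paley graphs of all large prime power orders, satisfy the hypothesis of Theorem \ref{t:main}. Others, such as the line graph of a complete graph, do not. The conclusion holds for them as well.

\begin{theorem}\label{t:srg}
The conclusions of Theorem \ref{t:main} hold for every sufficiently large primitive strongly regular graph.
\end{theorem}

Yuster \cite{Y26} introduced the analogous problem for matrices. For an $h\times h$ matrix $A$, let $f(A)$ be the limit of the largest possible proportion of the $h\times h$ submatrices of an $n\times n$ matrix that are equal to $A$. Blowups give $f(A)\ge (h!/h^h)^2$, and $A$ is a {\em minimizer} if equality holds. He asked for a description of the minimizers, and conjectured that there are $0/1$ minimizers of every order. The {\em bipartite graph} of a $0/1$ matrix joins row $i$ to column $j$ when the entry $(i,j)$ is $1$.

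\begin{theorem}\label{t:matrix}
Let $h$ be sufficiently large, and let $A$ be an $h\times h$ $0/1$ matrix whose bipartite graph is connected. Suppose that every row and column has $d$ ones, where $\log^{12}(2h)\le d\le h/2$, and that every two rows, and every two columns, have $d^2/h\pm d/\log^5(2h)$ ones in common. Then every $n\times n$ matrix has at most $(n/h)^{2h}$ submatrices equal to $A$. Hence $A$ is a minimizer.
\end{theorem}

\begin{corollary}\label{c:design}
Let $h$ be sufficiently large. Every incidence matrix of a symmetric $2$-$(h,d,\lambda)$ design with $2\le d\le h-2$ is a minimizer. There is also an explicit $h\times h$ circulant $0/1$ minimizer.
\end{corollary}

Regularity is essential in Theorem \ref{t:main}. If $H$ is obtained by deleting one vertex from a Paley graph, then the blowups of that Paley graph give $i(H)\ge\frac{k+1}{e}\cdot\frac{k!}{k^k}$. The codegree condition is best possible up to the power of the logarithm.

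\begin{proposition}\label{p:sharp}
For infinitely many $k$ there is a connected $d$-regular graph $H$ on $k$ vertices, with $\log^{12}k\le d\le k/2$ and all codegrees $d^2/k\pm3d/\log k$, such that $i(H)\ge k^{1/3}k!/k^k$.
\end{proposition}

The paper is organized as follows. Section \ref{sec:weights} passes to weighted graphs and defines a counting property of $H$, which we call tameness. Sections \ref{sec:single} and \ref{sec:near} solve the extremal problem for tame graphs. Section \ref{sec:pseudo} verifies tameness for the graphs of Theorems \ref{t:main} and \ref{t:matrix}, and Section \ref{sec:srg} does so for the remaining strongly regular graphs. Proposition \ref{p:sharp} is proved in Section \ref{sec:sharp}.

\subsection{Related research}\label{subsec:related}

Pippenger and Golumbic \cite{PG} conjectured that \eqref{e:pg} is tight for cycles of length at least five. Balogh, Hu, Lidick\'y and Pfender \cite{BHLP} proved this for $C_5$ using flag algebras, and Kr\'al', Norin and Volec \cite{KNV} proved it for all lengths up to a factor of $2$. The cycle $C_6$ and the net are also weak fractalizers; see \cite{six} for references. Cycles are too sparse to be covered by our results.

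Yuster \cite{Y19} showed that \eqref{e:pg} is asymptotically tight for almost all graphs. Fox, Huang and Lee \cite{FHL} proved that almost all graphs are {\em fractalizers}, meaning that for every $n$ all extremal graphs are iterated balanced blowups. Both proofs rely on the asymmetry of a random graph. Fox, Sauermann and Wei \cite{FSW} treated random Cayley graphs of abelian groups with a few deleted vertices, where the larger Cayley graph is the one to blow up. The closest work to ours is that of Kiem and Wei \cite{KW}, who recently found explicit fractalizers among Paley graphs of prime order and other Cayley graphs. Our criterion requires no group, and determines the inducibility of a much wider class. On the other hand, a fractalizer theorem concerns every $n$, while we do not describe the extremal graphs when $n<k^3$ and $k\nmid n$.

For matrices, Yuster \cite{Y26} constructed minimizers of every order $h$ using about $h$ symbols, and sketched a proof that a random $0/1$ matrix is a minimizer. Corollary \ref{c:design} gives explicit $0/1$ examples for all large $h$. It does not settle his conjecture for small $h$.

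We use several known ideas. Identifying vertices by their neighbors in a small set, a {\em signature}, is central to \cite{FHL,FSW}, and was used by Babai \cite{Ba} for strongly regular graphs. Moving weight between two vertices is the symmetrization of Motzkin and Straus \cite{MS}, and adding a quadratic term to it is reminiscent of Bomze's regularization \cite{Bo}. Deducing stability by following a symmetrization step by step is an idea of Liu, Pikhurko, Sharifzadeh and Staden \cite{LPSS}. The encoding in Section \ref{sec:pseudo} combines Maurey's empirical method \cite{Pi} with fingerprints in the style of Kleitman and Winston \cite{KlW}. There, regularity takes over the role of asymmetry: it imposes linear equations on the difference between two copies, and these allow the difference to be recovered from a small sample.

\section{Weightings and typical copies}\label{sec:weights}

Throughout, $k$ is sufficiently large. Asymptotic notation refers to $k\to\infty$ and is uniform in all other objects. We write $L=\log k$ and $\varphi(x)=x-1-\log x\ge0$.

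A vertex {\em distinguishes} two other vertices if it is adjacent to exactly one of them. Call a graph $H$ on $[k]$ {\em admissible} if it is connected, it is $d$-regular with $d\ge L^{12}$, and every two vertices are distinguished by at least $0.9d$ others. Until the end of Section \ref{sec:near}, $H$ is admissible. Put $\kappa=L\sqrt d$.

We treat two settings together. In the {\em graph setting}, a {\em host} is any graph. In the {\em bipartite setting}, $H$ is bipartite and a host is a bipartite graph with a fixed bipartition. A {\em weighting} of a host $G$ is a function $w:V(G)\to[0,\infty)$ with total $k$. For a set $T$ of vertices, put
$$
w(T)=\sum_{x\in T}w(x)\,,\qquad W(T)=\prod_{x\in T}w(x)\,,\qquad c(T)=\sum_{X\supseteq T}W(X\setminus T)\,,
$$
where $X$ runs over the copies of $H$ in $G$. We call $W(X)$ the {\em weight} of the copy $X$, and write $Z(w)=c(\emptyset)$ for the total weight of all copies. Let $\zeta$ be the supremum of $Z(w)$ over all hosts and weightings. Taking $G=H$ shows that $\zeta\ge1$. By homogeneity, a nonnegative function $w'$ with any total $s$ satisfies
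\begin{equation}\label{e:hom}
Z(w')\le\zeta(s/k)^k\le\zeta e^{s-k}\;.
\end{equation}
In the graph setting, uniform weightings and blowups of weighted hosts show that $i(H)=\zeta k!/k^k$. Since $I(H,n)\ge i(H)\binom nk$, we have
\begin{equation}\label{e:I}
\zeta(n/k)^k(1-k^2/n)\le I(H,n)\le\zeta(n/k)^k\;.
\end{equation}
For a copy $X$ of positive weight, we will also use the identity
\begin{equation}\label{e:W}
W(X)=\exp\Big(-w(V(G)\setminus X)-\sum_{x\in X}\varphi(w(x))\Big)\;.
\end{equation}

Inequality \eqref{e:hom} is enough to give Chernoff-type bounds for the copies of $H$.

\begin{lemma}\label{l:tail}
Every weighting satisfies $c(T)\le e^{|T|}\zeta$ for all $T$. Furthermore, let $|T|\le2$, let $E\subseteq V(G)$, and put $M=\max\{d,w(E)\}$. Then the copies $X\supseteq T$ with $\big||E\cap X|-w(E)\big|\ge L\sqrt M/4$ contribute at most $\zeta e^{-L^2/100}$ to $c(T)$.
\end{lemma}
\begin{proof}
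Let $w'$ equal $1$ on $T$, $e^\lambda w$ on $E\setminus T$, and $w$ elsewhere. Its total is at most $k+|T|+(e^\lambda-1)w(E)$, so by \eqref{e:hom},
$$
\sum_{X\supseteq T}W(X\setminus T)\,e^{\lambda|E\cap X\setminus T|}\le Z(w')\le\zeta\exp\big(|T|+(e^\lambda-1)w(E)\big)\;.
$$
The case $\lambda=0$ is the first assertion. For the second, use the two values of $\lambda$ with $|\lambda|=L/(8\sqrt M)=o(1)$. As $e^\lambda-1-\lambda\le\lambda^2$, each of the two tails contributes at most
$$
\zeta\exp\big(2+\lambda^2M-|\lambda|(L\sqrt M/4-2)\big)\le\zeta\exp(3-L^2/64)\;.\qedhere
$$
\end{proof}

Call a copy $X$ in a host $F$ {\em typical} if the following hold for all distinct $y,y'\in V(F)$, whether or not they belong to $X$:
\begin{itemize}
\item[(T1)] $|N(y)\cap X|=d\pm\kappa$.
\item[(T2)] Some copy $X'$ in $F$ contains $y$ and $y'$ and satisfies $|N(y)\cap N(y')\cap X|=|N(y)\cap N(y')\cap X'|\pm\kappa$.
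\end{itemize}
Call $H$ {\em tame} if, for every host $F$ with at most $k^4$ vertices, every typical copy $Y$ in $F$ and every integer $t\ge1$, at most $\exp(tL^{-1/10})$ typical copies $X$ satisfy $|X\setminus Y|\le t$. Note that $Y$ itself is one of these copies.

\begin{theorem}\label{t:tame}
Let $H$ be admissible and tame. In the graph setting, the conclusions of Theorem \ref{t:main} hold for $H$. In the bipartite setting, $\zeta=1$.
\end{theorem}

\section{From a nearly optimal weighting to a single copy}\label{sec:single}

We first deform a nearly optimal weighting until its support is small and every two vertices of the support lie in many copies together.

\begin{lemma}\label{l:deform}
Let $w$ be a weighting of $G$ with $Z(w)\ge(1-k^{-2})\zeta$. There is a connected set $\mathcal K$ of weightings of $G$, containing $w$, on which $Z\ge(1-o(1))\zeta$. It contains a weighting $w^*$ whose support has at most $k^4$ vertices, and for which $c(\{y,y'\})\ge k^{-3}\zeta$ for all distinct $y,y'$ in the support.
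\end{lemma}
\begin{proof}
Draw $k^4$ vertices independently from the distribution $w/k$. Let $w_1(x)$ be $k^{-3}$ times the number of times that $x$ is drawn, and let $w_s=(1-s)w+sw_1$ for $s\in[0,1]$. For every set $J$ of at most $k$ vertices, $\mathbb E\prod_{x\in J}w_1(x)\ge(1-k^{-2})W(J)$. Expanding the products gives $\mathbb E Z(w_s)\ge(1-k^{-2})Z(w)$.

Hence, for some outcome, the nonnegative function $g(s)=1-Z(w_s)/\zeta$ has $\int_0^1g\le2k^{-2}$. The partial derivatives of $Z$ are the numbers $c(\{x\})\le e\zeta$, so $|g'|\le2ek$. It follows that $(\max g)^2\le4ek\int_0^1g=o(1)$. Thus $Z\ge(1-o(1))\zeta$ on the segment from $w$ to $w_1$.

On the simplex of weightings $u$ whose support is contained in that of $w_1$, define
$$
\Psi(u)=Z(u)/\zeta+k^{-3}\sum_xu(x)^2\;.
$$
The second term is at most $1/k$. Let $\mathcal K'$ be the connected component of $\{u:\Psi(u)\ge\Psi(w_1)\}$ that contains $w_1$. It is compact, and $Z\ge(1-o(1))\zeta$ on it. Let $w^*$ maximize $\Psi$ on $\mathcal K'$, and let $\mathcal K$ be the union of $\mathcal K'$ and the segment.

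Let $y,y'$ be distinct vertices of the support of $w^*$. If we move weight $s$ from $y$ to $y'$, then $\Psi$ becomes a quadratic in $s$ with leading coefficient $2k^{-3}-c(\{y,y'\})/\zeta$. If this coefficient were positive, then $\Psi$ would increase strictly in one of the two directions. A short move in that direction stays in $\mathcal K'$, contradicting the choice of $w^*$.
\end{proof}

\begin{lemma}\label{l:single}
If $H$ is tame, then $\zeta=1+o(1)$, and some copy has weight $1-o(1)$ with respect to the weighting $w^*$ of Lemma \ref{l:deform}.
\end{lemma}
\begin{proof}
All weights in this proof refer to $w^*$. Let $F$ be the host induced by its support. Take distinct $y,y'\in V(F)$, and let $E$ be $N(y)$ or $N(y)\cap N(y')$. Put $M=\max\{d,w^*(E)\}$. Since $c(\{y,y'\})\ge k^{-3}\zeta$, Lemma \ref{l:tail} gives a copy $X'$ in $F$, containing $y$ and $y'$, with $|E\cap X'|=w^*(E)\pm L\sqrt M/4$. As $|E\cap X'|\le d$, this forces $M\le2d$, so the error is at most $\kappa/2$. When $E=N(y)$ we have $|E\cap X'|=d$.

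There are at most $2k^8$ such sets $E$. By Lemma \ref{l:tail} with $T=\emptyset$, all copies apart from a family of total weight $o(\zeta)$ satisfy $|E\cap X|=w^*(E)\pm\kappa/2$ for each of them. These copies are typical in $F$.

Let $Y$ be a typical copy of largest weight, and let $X$ be a typical copy with $|X\setminus Y|=t$. Since $x+\varphi(x)\ge\log2$ for all $x>0$, identity \eqref{e:W} gives
$$
W(X)^2\le W(X)W(Y)\le\exp\Big(-\sum_{x\in X\triangle Y}\big(w^*(x)+\varphi(w^*(x))\big)\Big)\le2^{-2t}\;.
$$
By tameness,
$$
(1-o(1))\zeta\le Z(w^*)\le o(\zeta)+W(Y)+\sum_{t\ge1}\big(\exp(tL^{-1/10})-1\big)2^{-t}\;.
$$
The last sum is $o(1)$. As $W(Y)\le1\le\zeta$, both assertions follow.
\end{proof}

\section{Weightings close to a blowup}\label{sec:near}

A {\em division} of a host $G$ is a partition $V_0,V_1,\ldots,V_k$ of its vertices, with empty sets allowed. The sets $V_1,\ldots,V_k$ are its {\em parts}. Two vertices in distinct parts $V_i,V_j$ form a {\em wrong pair} if their adjacency differs from that of $i$ and $j$ in $H$. Given a weighting $w$, put
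$$
a_i=w(V_i)\,,\qquad\Pi=\prod_{i=1}^ka_i\,,\qquad\beta=\sum_{\{u,v\}\text{ wrong}}w(u)w(v)\,,
$$
and let $Z_i$ be the total weight of the copies inside $V_i$. The {\em cost} of the division is $a_0+\beta+\sum_{i=1}^k(a_i-1)^2$. Let $\rho(w)$ be the least cost of a division. This is a continuous function of $w$. Fix $\theta=10^{-3}$.

\begin{lemma}\label{l:local}
Suppose that $\zeta\le2$ and $\rho(w)\le\theta^6$. Then some division of cost at most $\theta^4$ satisfies
\begin{equation}\label{e:local}
Z(w)\le\Pi-\frac\beta4+\Big(1-\frac\theta5\Big)a_0+\sum_{i=1}^kZ_i\;.
\end{equation}
In the bipartite setting, all the $Z_i$ are zero.
\end{lemma}
\begin{proof}
For a division, a vertex $v$ and $i\in[k]$, let $\err_i(v)$ be the total weight of the vertices that would form a wrong pair with $v$ if $v$ were placed in $V_i$. If the cost is at most $\theta^4$, then $a_l=1\pm\theta^2$ for all $l\in[k]$. Considering the parts $V_l$ for which $l$ distinguishes $i$ and $j$, we obtain
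\begin{equation}\label{e:far}
\err_i(v)+\err_j(v)\ge d/2\qquad(i\ne j)\;.
\end{equation}

Start with a division of cost at most $\theta^6$. Simultaneously place each $v$ in $V_i$ if $\err_i(v)\le\theta$, and in $V_0$ if there is no such $i$. This is well defined by \eqref{e:far}. A vertex can move only if it was in $V_0$, or was in some $V_i$ with $\err_i(v)>\theta$. These vertices have total weight at most $\theta^6+2\theta^5\le3\theta^5$, and so each $\err_i(v)$ changes by at most $3\theta^5$. From now on we use the new division. It satisfies
$$
\err_i(v)\le2\theta\quad(v\in V_i)\,,\qquad\err_i(v)\ge\theta/2\quad(v\in V_0,\ i\in[k])\;.
$$
It has $a_0\le3\theta^5$, $\beta\le7\theta^6$ and $\sum_i(a_i-1)^2\le3\theta^6$, so its cost is at most $\theta^4$. Since $\Pi=\exp(-a_0-\sum_i\varphi(a_i))$, we also have $1-\theta^4\le\Pi\le1$.

Call a copy {\em crowded} if it has more than $d/2$ vertices in one part. By Lemma \ref{l:tail}, applied to each part, crowded copies contribute $o(1)$ to $c(T)$ whenever $|T|\le2$. We need the following observation.
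\begin{itemize}
\item[$(*)$] Let $X$ be a copy that is not crowded, and let $v\in X$. Suppose that $X\setminus\{v\}$ avoids $V_0$ and contains no wrong pair. Then $X\setminus\{v\}$ has exactly one vertex in each part except one, say $V_i$. Its vertex in $V_j$ is adjacent to $v$ if and only if $ij\in E(H)$.
\end{itemize}
Indeed, if two vertices of $X\setminus\{v\}$ were in the same part, then all vertices of $X\setminus\{v\}$ distinguishing them would be in that part, and $X$ would be crowded. The last assertion holds because $X$ induces a $d$-regular graph. We now bound the weights of three kinds of copies.

\smallskip\noindent
{\em Copies that avoid $V_0$ and contain no wrong pair.}
Suppose that such a copy $X$ has two vertices in $V_i$, and let $X_i=X\cap V_i$. No vertex of $X\setminus X_i$ distinguishes two vertices of $X_i$. So $X_i$ contains at least three vertices. No vertex distinguishes all three pairs among three given vertices, and therefore $2|X_i|\ge3\cdot0.9d$. Thus $|X_i|>d$. A vertex of $X\setminus X_i$ with a neighbor in $X_i$ would be adjacent to all of $X_i$, which is impossible. As $H$ is connected, $X\subseteq V_i$.

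Every other copy of this kind is a transversal of the parts. The transversals containing a given set $T$ of at most four vertices from distinct parts have total weight $(1\pm0.1)W(T)$. By Bonferroni's inequality, those containing a wrong pair have total weight at least $0.9\beta-1.1(4\theta\beta+\beta^2)\ge\beta/2$. So the copies of the first kind have total weight at most $\Pi-\beta/2+\sum_iZ_i$.

\smallskip\noindent
{\em Copies that avoid $V_0$ and contain a wrong pair.}
Suppose that $\{u,v\}$ is the only wrong pair of such a copy. We claim that the copy is crowded. Otherwise $(*)$ applies. If $v\in V_i$, then there is no wrong pair. If $v\in V_j$ with $j\ne i$, then there are at least $0.9d$ of them. Both are contradictions.

Any second wrong pair either meets $\{u,v\}$ or is disjoint from it. By Lemma \ref{l:tail}, the copies of the second kind therefore have total weight at most
$$
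\beta\big(o(1)+4\theta\cdot2e^3+\beta\cdot2e^4\big)\le\beta/4\;.
$$

\smallskip\noindent
{\em Copies that meet $V_0$.}
Fix $v\in V_0$. The copies through $v$ that are crowded, or contain another vertex of $V_0$, or contain a wrong pair, contribute at most $o(1)+2e^2a_0+2e^3\beta\le\theta^2$ to $c(\{v\})$. The rest are described by $(*)$. Those that miss $V_i$ use no vertex counted in $\err_i(v)$, so they contribute at most $(\Pi/a_i)\exp(-\err_i(v)/2)$. By \eqref{e:far}, $\err_i(v)\ge d/4$ for all but at most one $i$. Hence
$$
c(\{v\})\le\theta^2+(1+2\theta^2)\big(e^{-\theta/4}+ke^{-d/8}\big)\le1-\theta/5\;.
$$
So the copies of the third kind have total weight at most $(1-\theta/5)a_0$. This proves \eqref{e:local}.

Finally, if $ij\in E(H)$, then any two vertices of $V_i$ have a common neighbor in $V_j$, because $a_j>4\theta$. In a bipartite host the parts are therefore independent, and $Z_i=0$.
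\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tame}]
By Lemma \ref{l:single}, $\zeta\le2$. For the division of Lemma \ref{l:local}, \eqref{e:hom} gives $\sum_iZ_i\le2k(2/k)^k\le k^{-3}$. Put $x=a_0+\frac13\sum_i(a_i-1)^2\le\theta^4$. Then $\Pi\le e^{-x}\le1-(1-\theta^4)x$. So \eqref{e:local} implies that
\begin{equation}\label{e:gap}
Z(w)\le1-\frac\theta{10}\rho(w)+\sum_{i=1}^kZ_i\qquad\text{whenever }\rho(w)\le\theta^6\;.
\end{equation}

Let $Z(w)\ge(1-k^{-2})\zeta$, and take $\mathcal K$ and $w^*$ from Lemma \ref{l:deform}. Since $Z\ge1-o(1)$ on $\mathcal K$, inequality \eqref{e:gap} shows that $\rho$ takes no value in $(\theta^6/2,\theta^6]$ on $\mathcal K$. Now take the vertices of the copy in Lemma \ref{l:single} as singleton parts. By \eqref{e:W}, this division shows that $\rho(w^*)=o(1)$. As $\mathcal K$ is connected and $\rho$ is continuous, we conclude that
\begin{equation}\label{e:stable}
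Z(w)\ge(1-k^{-2})\zeta\quad\text{implies}\quad\rho(w)\le\theta^6\;.
\end{equation}
Letting $Z(w)$ tend to $\zeta$ in \eqref{e:gap} gives $\zeta=1$ in the bipartite setting, and $\zeta\le1+k^{-3}$ in the graph setting.

We continue in the graph setting, writing $I(n)=I(H,n)$. Let $n\ge k^3$ or $k\mid n$. Let $G$ be extremal on $n$ vertices, and give every vertex weight $k/n$. Comparison with a balanced blowup shows that $Z(w)\ge1$ if $k\mid n$, and that $Z(w)\ge1-k(k/n)^2\ge1-k^{-3}$ if $n\ge k^3$. By \eqref{e:stable}, Lemma \ref{l:local} applies.

Correct all wrong pairs, add $V_0$ to $V_1$, and join the vertices of $V_0$ to the other parts as in a blowup. The copies in the resulting graph have total weight at least
$$
\Pi(1+a_0/a_1)+\sum_{i=1}^k Z_i\ge\Pi+(1-2\theta^2)a_0+\sum_{i=1}^k Z_i\;.
$$
By \eqref{e:local} and extremality, $a_0=\beta=0$. Thus $G$ is a blowup of $H$, with part sizes $n_i=(1\pm\theta^2)n/k$, and \eqref{e:local} gives $I(n)\le\prod_in_i+\sum_iI(n_i)$. The reverse inequality holds for any sizes with sum $n$. So the parts induce extremal graphs, and the sizes maximize this expression.

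Suppose that, say, $n_1\ge n_2+2$. Moving one unit from $n_1$ to $n_2$ increases the product by at least $\frac12(n_1-n_2)(n_1/2)^{k-2}$. Deleting a vertex that lies in the fewest copies, or duplicating one that lies in the most, shows that
$$
I(m)-I(m-1)\le kI(m)/m\le I(m+1)-I(m)\;.
$$
Hence, by \eqref{e:I}, the sum decreases by at most
$$
\zeta k^{1-k}\big(n_1^{k-1}-n_2^{k-1}+k^2n_2^{k-2}\big)\le4k^{3-k}(n_1-n_2)n_1^{k-2}\;.
$$
This is less than the gain, so the blowup is balanced. In particular, $I(k^{j+1})=k^{jk}+kI(k^j)$ for all $j\ge0$. It follows that $I(k^j)/k^{jk}\to1/(k^k-k)$, which determines $i(H)$. Uniqueness for powers of $k$ follows by induction.
\end{proof}

\section{Pseudorandom graphs and matrices}\label{sec:pseudo}

In the graph setting, let $H$ be as in Theorem \ref{t:main} and put $p=d/k$. In the bipartite setting, let $H$ be the bipartite graph of the matrix in Theorem \ref{t:matrix}, and put $k=2h$ and $p=d/h$. In both settings $p\le1/2$ and $k\le2d/p$.

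\begin{lemma}\label{l:pseudo}
The graph $H$ is admissible and tame.
\end{lemma}
\begin{proof}
Put
$$
\eta=L^{-5}\,,\qquad\sigma=L^{-6/5}\,,\qquad\tau=L^{5/2}\;.
$$
Every two vertices of $H$ are distinguished by at least $2(d-pd-\eta d)-2\ge0.9d$ others, so $H$ is admissible.

Fix $F$, $Y$ and $t$ as in the definition of tameness. For $y,y'\in V(F)$, not necessarily distinct, put $\gamma(y,y')=pd$, except that $\gamma(y,y')=0$ when we are in the bipartite setting and $y,y'$ lie on opposite sides. Since $\kappa\le\eta d$, every typical copy $X$ satisfies
\begin{equation}\label{e:typ}
|N(y)\cap X|=d\pm\eta d\,,\qquad|N(y)\cap N(y')\cap X|=\gamma(y,y')\pm2\eta d\quad(y\ne y')\;.
\end{equation}

Let $X$ be typical with $|X\setminus Y|\le t$. We shall assign to $X$ a small {\em fingerprint}, from which it can be recovered given $F$, $Y$ and $t$. A {\em sample} at a given rate retains each element of a set independently with that probability. Each sample below has its stated properties with probability $1-o(1)$. By Markov's inequality, we can fix an outcome that has these properties and at most twice the expected size.

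Let $D=X\triangle Y$, so $|D|\le2t$. Put $s(x)=1$ for $x\in X\setminus Y$ and $s(x)=-1$ for $x\in Y\setminus X$, and define
$$
g(z)=\sum_{x\in N(z)\cap D}s(x)=|N(z)\cap X|-|N(z)\cap Y|\;.
$$
Then $|g(z)|\le2\eta d$ for all $z$. Since $H$ is regular,
\begin{equation}\label{e:zero}
g(z)=0\qquad\text{for all }z\in X\cap Y\;.
\end{equation}

\smallskip\noindent
{\em Step 1: choosing a set $U\subseteq Y$.}
There are three cases, and the case depends only on $p$ and $t$.
\begin{itemize}
\item[(i)] If $p\le\eta$, let $D_1$ be a sample of $D$ at rate $\sigma$, and let $U=\{z\in Y:|N(z)\cap D_1|\le\sigma\tau\}$. As $\sigma\tau=L^{13/10}$, Chernoff's inequality allows us to assume that each vertex of $U$ has at most $2\tau$ neighbors in $D$, and that each vertex of $Y\setminus U$ has at least $\tau/2$. Each vertex of $D$ has at most $2d$ neighbors in $Y$, so $|Y\setminus U|\le8td/\tau$.
\item[(ii)] If $p>\eta$ and $t\le\tau/p$, let $U=Y$.
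\item[(iii)] If $p>\eta$ and $t>\tau/p$, let $U=\emptyset$. Here $k\le2d/p<2td/\tau$.
\end{itemize}
In the last two cases put $D_1=\emptyset$. In all cases $D_1$ determines $U$, and
\begin{equation}\label{e:U}
|X\setminus U|\le9td/\tau\;.
\end{equation}
Call a vertex of $F$ {\em easy} if it has at least $d/2$ neighbors in $U$, and {\em hard} otherwise. All vertices are easy in case (ii), and all are hard in case (iii).

\smallskip\noindent
{\em Step 2: the easy vertices.}
Put $\gamma'=0$ in case (i) and $\gamma'=\gamma$ in case (ii). For an easy vertex $y$ and for $x\in D$, define
$$
b_y(x)=s(x)\big(|N(x)\cap N(y)\cap U|-\gamma'(x,y)\big)-g(x)\,\mathbf 1[x\in N(y)\cap U]\;.
$$
By \eqref{e:zero},
$$
\sum_{x\in D}s(x)|N(x)\cap N(y)\cap U|=\sum_{z\in N(y)\cap U}g(z)=\sum_{z\in N(y)\cap U\cap D}g(z)\;.
$$
Also $\sum_{x\in D}s(x)\gamma'(x,y)=0$, because $X$ and $Y$ have the same size and, in the bipartite setting, the same number of vertices on each side. Thus $\sum_{x\in D}b_y(x)=0$. If $y\in D$, then $|b_y(y)|=|N(y)\cap U|-\gamma'(y,y)\ge d/3$. So the quantity $B_y=\sum_{x\in D\setminus\{y\}}b_y(x)$ detects membership in $D$:
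\begin{equation}\label{e:detect}
B_y=0\ \text{ if }y\notin D\,,\qquad|B_y|\ge d/3\ \text{ if }y\in D\;.
\end{equation}

Applying \eqref{e:typ} to $Y$ gives $|b_y(x)|\le5\eta d$ for $x\ne y$. In case (i) we have
$$
\sum_{x\in D}|b_y(x)|\le2\sum_{z\in N(y)\cap U}|N(z)\cap D|\le8d\tau\;.
$$
In case (ii) there are at most $2t\le2\tau/\eta$ terms in $B_y$, each of absolute value at most $4\eta d$. So in both cases
$$
\sum_{x\in D\setminus\{y\}}b_y(x)^2\le40\eta\tau d^2\;.
$$

Let $D_2$ be a sample of $D$ at rate $\sigma$, and let $\widetilde B_y=\sigma^{-1}\sum_{x\in D_2\setminus\{y\}}b_y(x)$. This is a sum of independent terms, each of absolute value at most $5\eta d/\sigma\le L^{-13/10}d$. It has mean $B_y$ and variance at most $40\eta\tau d^2/\sigma=40L^{-13/10}d^2$. By Bernstein's inequality, $|\widetilde B_y-B_y|>d/10$ with probability $\exp(-\Omega(L^{13/10}))$. As $F$ has at most $k^4$ vertices, we may assume that this happens for no easy $y$.

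The numbers $\widetilde B_y$ can be computed from $U$, $D_2$ and the values of $g$ on $D_2$. By \eqref{e:detect}, they determine which easy vertices belong to $X$. In case (iii) we put $D_2=\emptyset$.

\smallskip\noindent
{\em Step 3: the hard vertices.}
Let $y$ be hard and let $y'\ne y$. By \eqref{e:typ}, the set $X\setminus U$ contains at least $d/2-4\eta d$ vertices of $N(y)\setminus N(y')$ in case (i), and at least $d-pd-3\eta d$ in case (iii). Both numbers exceed $d/3$.

Let $S$ be a sample of $X\setminus U$ at rate $L^{13/10}/d$. There are at most $k^8$ pairs $y,y'$, so we may assume that $S$ meets $N(y)\setminus N(y')$ for each of them. Fix an isomorphism $\psi:F[X]\to H$. We claim that a hard vertex $y$ belongs to $X$ if and only if
$$
\psi(N(y)\cap S)=N_H(i)\cap\psi(S)\qquad\text{for some }i\in[k]\;.
$$
If $y\in X$, take $i=\psi(y)$. Conversely, the equality says that $y$ and $\psi^{-1}(i)$ have the same neighbors in $S$, so they coincide. Hence $S$ and the values of $\psi$ on $S$ determine which hard vertices belong to $X$.

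\smallskip
The fingerprint consists of $D_1$, $D_2$ and $S$, together with the values of $g$ on $D_2$ and of $\psi$ on $S$. We have shown that it determines $X$. We have $|D_1|,|D_2|\le4\sigma t$, and $|S|\le18\sigma t$ by \eqref{e:U}. So a fingerprint is a set of at most $26\sigma t$ records. Each record specifies one of three sets, a vertex of $F$, and an integer in $[-k,k]$, so there are fewer than $k^6$ possible records. The number of fingerprints is therefore at most
$$
k^{6\cdot26\sigma t}=\exp(156\,tL^{-1/5})\le\exp(tL^{-1/10})\;.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:matrix}]
Theorem \ref{t:main} follows from Lemma \ref{l:pseudo} and Theorem \ref{t:tame}. For Theorem \ref{t:matrix}, we may assume that the $n\times n$ matrix is a $0/1$ matrix. Give every vertex of its bipartite graph weight $h/n$. Each submatrix equal to $A$ is a copy of $H$ of weight $(h/n)^{2h}$, and the total weight is at most $\zeta=1$.
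\end{proof}

\begin{proof}[Proof of Corollary \ref{c:design}]
For a design, exchanging the two symbols allows us to assume that $d\le h/2$. Every two rows and every two columns have $\lambda=d(d-1)/(h-1)=d^2/h\pm1$ ones in common. Since $\lambda\ge1$, the bipartite graph is connected and $d\ge\sqrt h$. So Theorem \ref{t:matrix} applies.

For the circulant, take a prime $q$ with $4q^2\le h\le16q^2$, and let $B=\{2qi+(i^2\bmod q):0\le i<q\}$. By a result of Erd\H os and Tur\'an \cite{ET}, the nonzero differences of elements of $B$ are distinct. They remain distinct modulo $h$, since $B\subseteq[0,2q^2)$. Let $A(i,j)=1$ if $j-i\in B$ modulo $h$, and $A(i,j)=0$ otherwise. Then $d=q$, $d^2/h\le1/4$, and two rows or two columns share at most one $1$. The bipartite graph is connected because $B$ contains $0$ and the coprime numbers $2q+1$ and $4q+4$.
\end{proof}

\section{Strongly regular graphs}\label{sec:srg}

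We work in the graph setting. Two families need a separate argument. In both, the graph comes with a collection of cliques of a common size $\ell$, called {\em lines}. Every vertex lies in $m\ge2$ lines, and every edge lies in exactly one.
\begin{itemize}
\item In a {\em Latin square graph}, $k=\ell^2$ and the lines are partitioned into $m$ classes of size $\ell$. Two lines in the same class are disjoint, and two lines in different classes meet in one vertex.
\item In a {\em Steiner graph}, the vertices are the blocks of a $2$-$(v,m,1)$ design, and a line consists of the blocks through a point. Every two lines meet in one vertex, and $k\le\ell^2$.
\end{itemize}
In both families $d=m(\ell-1)$, and a vertex outside a line has at most $m$ neighbors in it. Two nonadjacent vertices have at most $m^2$ common neighbors. Two adjacent vertices have at most $m^2$ common neighbors outside their line.

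\begin{lemma}\label{l:lines}
If $H$ is a Latin square graph or a Steiner graph with $2\le m\le3L^5$, then $H$ is admissible and tame.
\end{lemma}
\begin{proof}
We have $\ell\ge\sqrt k$. The graph is connected, and every two vertices are distinguished by at least $2(d-\ell-m^2)\ge0.9d$ others. So $H$ is admissible.

Put $a=\kappa+m^2+2$, and note that $m^2a=o(\ell)$. Let $X$ be a typical copy in $F$. By (T2), two vertices of $F$ have $\ell\pm a$ common neighbors in $X$ if they are adjacent, and at most $a$ otherwise. Each copy inherits a system of lines from a fixed isomorphism with $H$. For a line $\Lambda$ of $X$, let its {\em closure} $\overline\Lambda$ be the set of vertices $y\in V(F)$ that are adjacent to all of $\Lambda\setminus\{y\}$. Then $\overline\Lambda\cap X=\Lambda$, and the following hold.
\begin{itemize}
\item[(a)] A vertex $y\notin\overline\Lambda$ has at most $a$ neighbors in $\Lambda$. Indeed, these are common neighbors of $y$ and a vertex of $\Lambda$ not adjacent to $y$.
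\item[(b)] Each closure is a maximal clique of $F$, since two of its vertices have at least $\ell-2>a$ common neighbors in $X$.
\item[(c)] The closures of two lines of $X$ share at most one vertex. Two shared vertices would have at least $2\ell-3>\ell+a$ common neighbors in $X$.
\item[(d)] If $y\in V(F)$ is adjacent to $x\in X$, then $y$ is in the closure of a line through $x$. Indeed, their common neighbors in $X$ lie in the $m$ lines through $x$, so one of these lines contains more than $a$ of them, and (a) applies.
\end{itemize}

We claim that any two typical copies $X$ and $Y$ have the same family of closures. Let $\Lambda$ be a line of $Y$, and let $y,y'\in\Lambda$ be distinct. They have at least $\ell-a$ common neighbors in $X$. By (d) for $Y$, each of these that is not in $\overline\Lambda$ lies in the closures of two distinct lines of $Y$, one through $y$ and one through $y'$. By (c), there are at most $m^2$ such vertices. Thus $\overline\Lambda\cap X$ is a clique with at least $\ell-a-m^2$ vertices. All but at most $m^2$ of them lie in the line $\Lambda'$ of $X$ through any two of them. So every vertex of $\overline\Lambda$ has more than $a$ neighbors in $\Lambda'$. By (a) and (b), $\overline\Lambda=\overline{\Lambda'}$. Since $X$ and $Y$ have equally many lines, the claim follows.

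If $H$ is a Steiner graph, then by (c) every typical copy is the set of vertices that lie in at least two closures. So there is only one typical copy.

Let $H$ be a Latin square graph. A typical copy $X$ partitions the $m\ell$ closures into $m$ classes. This partition determines $X$, which is the set of vertices lying in two closures from different classes. If $t\ge\ell^2/m^3$, then the total number of partitions is at most $m^{m\ell}\le\exp(tL^{-1/10})$.

Suppose that $t<\ell^2/m^3$ and $|X\setminus Y|\le t$. Two closures that are in the same class for $Y$, but not for $X$, meet in a vertex of $X\setminus Y$. So there are at most $tm^2$ such pairs. For each class of $Y$, choose a class of $X$ having largest intersection with it, and call its closures outside that intersection {\em exceptional}. Each exceptional closure forms such a pair with at least $\ell/m$ nonexceptional ones. Hence at most $tm^3/\ell<\ell$ closures are exceptional. In particular, the $m$ chosen classes of $X$ are distinct, as each has only $\ell$ members. So the partition of $X$ arises from that of $Y$ by moving at most $tm^3/\ell$ closures to other classes. The number of ways to do this is at most $(m^2\ell+1)^{tm^3/\ell}\le\exp(tL^{-1/10})$.
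\end{proof}

We use the following standard facts; see \cite{BV}. Let a primitive strongly regular graph have parameters $(k,d,\lambda,\mu)$ and eigenvalues $d>r>-m$. Then
$$
\lambda-\mu=r-m\,,\qquad d-\mu=rm\,,\qquad d^2=d+d\lambda+(k-1-d)\mu\,,
$$
and $d\ge\sqrt{k-1}$. The nontrivial eigenvalues of the complement are $m-1$ and $-r-1$. Either $r$ and $m$ are integers with $r\ge1$ and $m\ge2$, or $r=m-1=(\sqrt k-1)/2$.

\begin{theorem}[Neumaier \cite{Ne}]\label{t:neumaier}
Let a primitive strongly regular graph have smallest eigenvalue $-m$, where $m\ge2$ is an integer. Then $\mu\le m^3(2m-3)$. If moreover $r>\frac12m(m-1)(\mu+1)-1$, then the graph is a Latin square graph or a Steiner graph with $m$ lines through each vertex.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:srg}]
The conclusions are invariant under complementation, so assume that $d\le k/2$. Suppose first that $\min\{r,m\}\ge2L^5$. Then $|\lambda-\mu|\le\max\{r,m\}\le d/(2L^5)$. By the formula for $d^2$, both $\lambda$ and $\mu$ are within $|\lambda-\mu|+1\le d/L^5$ of $d^2/k$. So Theorem \ref{t:main} applies.

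Otherwise, after complementing if necessary, $m$ is an integer with $2\le m\le3L^5$. Theorem \ref{t:neumaier} gives $\mu\le L^{O(1)}$. Since $\mu+rm=d\ge\sqrt{k-1}$, the eigenvalue $r$ exceeds the bound in that theorem. The result now follows from Lemma \ref{l:lines} and Theorem \ref{t:tame}.
\end{proof}

\section{The limits of the criterion}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
We use a known distance-regular cover of a complete graph; see \cite{GH}. Let $q$ be a large prime, and let $m$ be the least even integer with $q^m\ge e^{2q}$. Let $B$ be a nondegenerate alternating form on $\mathbb F_q^m$. Define a graph $G$ on $\mathbb F_q^m\times\mathbb F_q$ by joining $(x,a)$ to $(y,b)$ when $x\ne y$ and $B(x,y)=b-a$.

Call the sets $\{x\}\times\mathbb F_q$ {\em fibers}. Each vertex has exactly one neighbor in every fiber other than its own. The maps $(x,a)\mapsto(x+v,a+B(v,x))$ are automorphisms, and they act transitively on the fibers. So deleting any fiber leaves the same graph $H$. It is $d$-regular on $k$ vertices, where $d=q^m-2$ and $k=q^{m+1}-q$. Note that $\log k=(2+o(1))q$.

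Two vertices of $H$ in the same fiber have no common neighbor. If $x\ne y$, then the equation $B(x-y,z)=b-a$ has $q^{m-1}$ solutions $z$, so $(x,a)$ and $(y,b)$ have between $q^{m-1}-3$ and $q^{m-1}$ common neighbors in $H$. Thus $H$ is connected. All its codegrees, and also $d^2/k$, lie in $[0,q^{m-1}]$, and $q^{m-1}\le3d/\log k$.

Finally, $G$ has $k+q$ vertices and contains at least $q^m$ copies of $H$. Its uniform weighting gives
$$
\frac{k^k}{k!}\,i(H)\ge q^m\Big(\frac k{k+q}\Big)^k\ge q^me^{-q}\ge e^q\ge k^{1/3}\;.\qedhere
$$
\end{proof}

We have not tried to optimize the exponents $5$ and $12$. Our proof does need the degree to grow, since naming one vertex of a fingerprint costs a factor polynomial in $k$. We do not know whether this restriction is necessary.

\begin{problem}
Let $d\ge3$ be fixed. Is every sufficiently large connected $d$-regular graph of girth at least five a weak fractalizer?
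\end{problem}

\end{document}
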